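\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf Sharp large time behavior for local and fractional porous medium equations in media with critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonnegative solutions of finite mass to
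$$
\varrho(x)\partial_tu+(-\Delta)^su^m=0 \quad\hbox{in } \real^N\times(0,\infty),
$$
with $m>1$, $0<s\le1$ and $N>2s$. For every bounded positive density we prove a two-sided pointwise estimate comparing $mtu^{m-1}$ with a truncated potential of $\varrho$. It gives the exact decay law, including the constant, for a large class of critical densities. When $\varrho$ approaches $a(x/|x|)|x|^{-2s}$ at infinity in an integral sense, we determine $mtu^{m-1}$ up to an error that tends to zero uniformly in $\real^N$. Far from the origin the profile is a self-similar fundamental solution, which we construct. On bounded sets it is $c\log t+B\log\log t$ plus a potential of $\varrho$. The coefficient $B$ is explicit, and it vanishes only if $s=1$ and $a$ is constant. These results solve the open problem of the inner behavior for regular densities decaying like $|x|^{-2}$, and that of the critical case of the fractional equation. No symmetry is assumed.
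\end{abstract}

\section{Introduction}

This paper is devoted to the large time behavior of solutions to
\begin{equation}\label{eq1}
\varrho(x)\partial_tu+(-\Delta)^su^m=0, \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
where $m>1$, $0<s\le1$, $N>2s$, and the density $\varrho$ is measurable, positive and bounded. For $s=1$ this is the equation $\varrho\,\partial_tu=\Delta u^m$, introduced by Kamin and Rosenau \cite{KR} for thermal waves in a nonhomogeneous plasma.

If $s=1$ and $\varrho(x)\sim|x|^{-\gamma}$ at infinity, solutions approach a profile of Barenblatt type for $\gamma<2$ \cite{RV}, and a solution in separate variables for $\gamma>2$ \cite{KRV}. Results of the same two kinds hold for $s<1$, on the two sides of $\gamma=2s$ \cite{GMP}. At the threshold, two questions were left open.

The first one concerns $s=1$, $\gamma=2$. Nieto and Reyes \cite{NR} proved convergence to an explicit solution of $|x|^{-2}\partial_tu=\Delta u^m$ in the outer sets $\{|x|\ge\delta t^{1/((m-1)(N-2))}\}$. That solution is infinite at the origin, so it cannot describe $u$ where $u$ is largest. Iagar and S\'anchez \cite{IS} studied the inner region for the singular density $|x|^{-2}$. The \emph{inner behavior for nonsingular densities} is the first open problem in their list \cite[Section 7.2]{IS}. The second question concerns $s<1$, $\gamma=2s$. Here not even an outer profile was available, and the asymptotic behavior is posed as an open problem by Grillo, Muratori and Punzo \cite[Section 1]{GMP}.

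The closest later results that we know of come from geometry and concern $s=1$. V\'azquez \cite{V15} obtained the decay rate $(\log t/t)^{1/(m-1)}$, the leading profile and the position of the free boundary in hyperbolic space, where radial solutions correspond to one particular density with $\gamma=2$. Grillo, Muratori and V\'azquez \cite{GMV} proved upper and lower bounds, with different constants, for compactly supported data on negatively curved manifolds, and transferred them to logarithmic perturbations of $|x|^{-2}$. We answer both questions by a single method, which also allows rough and anisotropic densities.

\step{Main results.} We work with initial data
\begin{equation}\label{data}
u(\cdot,0)=u_0\ge0, \qquad M:=\int_{\real^N}\varrho u_0\,dx\in(0,\infty).
\end{equation}
The solution is the usual energy solution, see Section \ref{sec.wp}. Throughout the paper,
$$
k=\frac1{m-1}, \qquad d=N-2s, \qquad g(x)=c_0|x|^{-d}, \qquad c_0=\frac{\Gamma(d/2)}{4^s\pi^{N/2}\Gamma(s)},
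$$
so that $km=k+1$ and $g$ is the fundamental solution of $(-\Delta)^s$. The results are expressed through the rescaled pressure and the truncated potential
$$
P(x,t)=mt\,u(x,t)^{m-1}, \qquad \Lambda(r,R)=\int_{r<|y|<R}g(y)\varrho(y)\,dy,
$$
with $\Lambda(r,R)=0$ if $r\ge R$. Pointwise and uniform statements about $P(\cdot,t)$ are understood outside a set of measure zero.

\step{1. General densities.} The first result requires nothing of $\varrho$ at infinity.

\begin{theorem}\label{th.1}
Let $\varrho$ be bounded and positive, and let $u$ solve \eqref{eq1}--\eqref{data}. Let $r_0$ be such that $\int_{B(0,r_0)}\varrho u_0\ge M/2$. Given $t>0$, let $b,R>0$ satisfy
\begin{equation}\label{bR}
\varrho(x)\le b\min\{|x|,R\}^{-2s} \ \hbox{ a.e.}, \qquad b^{k+1}R^d=M(mt)^k,
\end{equation}
and put $L(x)=\Lambda(|x|,R)$. Then, with $C=C(N,s,m)$,
\begin{equation}\label{main}
-\Lambda(0,r_0)-Cb\log\Big(2+\frac{L(x)}b\Big)\le P(x,t)-L(x)\le Cb\log\Big(2+\frac{L(x)}b\Big) \quad\hbox{in } \real^N.
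\end{equation}
\end{theorem}

A pair as in \eqref{bR} always exists. Indeed,
$$
b(R):=\operatorname*{ess\,sup}_x\ \varrho(x)\min\{|x|,R\}^{2s}
$$
is continuous and nondecreasing, so the choice $b=b(R)$ determines a unique $R=R(t)$. For $\varrho\equiv1$, the upper bound is the classical smoothing effect. For critical densities the error terms in \eqref{main} are of lower order.

\begin{corollary}\label{cor.1}
Assume that $b(R)=o(\Lambda(0,R))$ as $R\to\infty$. Then, as $t\to\infty$,
$$
\|P(\cdot,t)-\Lambda(|\cdot|,R(t))\|_\infty=o\big(\Lambda(0,R(t))\big),
\qquad
u(x,t)\sim\|u(t)\|_\infty\sim\Big(\frac{\Lambda(0,R(t))}{mt}\Big)^{k},
$$
the latter uniformly on bounded sets. Up to asymptotic equivalence, this law does not depend on $u_0$, not even through $M$.
\end{corollary}

The hypothesis holds whenever $\int g\varrho=\infty$ and $\varrho$ is either $O(|x|^{-2s})$ or comparable at infinity to $|x|^{-2s}$ times a slowly varying function. For instance, let $\varrho(x)\sim|x|^{-2s}(\log|x|)^\nu$ and let $\sph$ be the unit sphere. Then, on bounded sets,
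$$
P\sim\frac{c_0|\sph|}{1+\nu}\Big(\frac kd\log t\Big)^{1+\nu} \ \hbox{ if } \nu>-1,
\qquad P\sim c_0|\sph|\log\log t \ \hbox{ if } \nu=-1.
$$

\step{2. Critical densities. The outer region.} We now assume that
\begin{equation}\label{H1}
C_0^{-1}\le(1+|x|)^{2s}\varrho(x)\le C_0
\end{equation}
and that, for some measurable function $a$ on $\sph$,
\begin{equation}\label{H2}
\varrho_\lambda(x):=\lambda^{2s}\varrho(\lambda x)\longrightarrow\varrho_\infty(x):=a(x/|x|)|x|^{-2s}
\quad\hbox{in } L^1_{\rm loc}(\real^N) \hbox{ as } \lambda\to\infty.
\end{equation}
Necessarily $C_0^{-1}\le a\le C_0$. The relevant length is
$$
\cR(t)=\big(M(mt)^k\big)^{1/d}.
$$

\begin{theorem}\label{th.2}
Assume \eqref{H1} and \eqref{H2}. Eq. \eqref{eq1} with density $\varrho_\infty$ has a unique fundamental solution of mass $M$, in the sense of Definition \ref{def.sol}. It has the form
$$
u_*(x,t)=(mt)^{-k}F\big(x/\cR(t)\big)^k,
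$$
where $F\in C(\real^N\setminus\{0\})$ depends only on $N,s,m,a$, is nonincreasing along rays, tends to zero at infinity and satisfies $\int\varrho_\infty F^k=1$. Every solution to \eqref{eq1}--\eqref{data} satisfies, for all $\delta>0$,
$$
\lim_{t\to\infty}\big|P(x,t)-F(x/\cR(t))\big|=0 \quad\hbox{uniformly in } \{|x|\ge\delta\cR(t)\}.
$$
\end{theorem}

For $s=1$ and constant $a$, this is essentially the result of \cite{NR}.

\step{3. Critical densities. The inner region.} We strengthen \eqref{H2} to
\begin{equation}\label{H3}
\int_{|y|>1}g(y)\,|\varrho(y)-\varrho_\infty(y)|\,dy<\infty,
\end{equation}
and define
$$
A=c_0\int_\sph a, \qquad \Phi(x)=\lim_{r\to\infty}\Big(\int_{|y|<r}g(x-y)\varrho(y)\,dy-A\log r\Big).
$$
Thus $\Phi$ is a renormalized potential of $\varrho$. Let $a_j$ be the component of $a$ on the spherical harmonics of degree $j$, let $\psi=\Gamma'/\Gamma$, and set
\begin{equation}\label{B}
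\begin{gathered}
B=\frac{kA}2\int_s^1\Big(\psi'(z)-\psi'\big(z+\tfrac d2\big)\Big)dz+\frac{k}{\int_\sph a}\sum_{j\ge1}\mu_j\|a_j\|_{L^2(\sph)}^2,\\
\mu_j=\frac{\Gamma(\frac j2)\Gamma(\frac{j+d}2)}{4^s\,\Gamma(s+\frac j2)\Gamma(\frac{j+N}2)}.
\end{gathered}
\end{equation}

\begin{theorem}\label{th.3}
Assume \eqref{H1} and \eqref{H3}. There is a constant $D=D(N,s,m,a)$ such that every solution to \eqref{eq1}--\eqref{data} satisfies
\begin{equation}\label{inner}
P(x,t)=A\log\cR(t)+B\log\log\frac{\cR(t)}{1+|x|}+\Phi(x)+D+o(1),
\end{equation}
uniformly in $(x,t)$ as $\cR(t)/(1+|x|)\to\infty$.
\end{theorem}

The regions in Theorems \ref{th.2} and \ref{th.3} overlap, so together they determine $P$ up to $o(1)$ in $L^\infty(\real^N)$. The constant $D$ can be read from $F$, see \eqref{Fexp}. In the case asked about in \cite{IS}, everything is explicit.

\begin{corollary}\label{cor.2}
Let $s=1$, $N\ge3$, and assume \eqref{H1} and \eqref{H3} with $\varrho_\infty=|x|^{-2}$. Let $\Phi_0$ be the solution of $-\Delta\Phi_0=\varrho$ such that $\Phi_0(x)+\frac{\log|x|}{N-2}\to0$ at infinity. Then
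$$
\lim_{t\to\infty}\left\|mt\,u(t)^{m-1}-\left[\frac{\log\big(c_*M(mt)^k\big)}{(N-2)^2}+\Phi_0\right]_+\right\|_{L^\infty(\real^N)}=0,
\qquad c_*=\frac{(N-2)^{2k+1}}{|\sph|\,\Gamma(k+1)}.
$$
\end{corollary}

\begin{remark}[A second logarithm]
Since $\psi'$ is strictly decreasing, both terms in \eqref{B} are nonnegative, and $B=0$ if and only if $s=1$ and $a$ is constant. Hence the case of Corollary \ref{cor.2} is exceptional: any anisotropy at infinity, or any nonlocality, produces an unbounded correction $B\log\log t$. This also shows that the logarithm on the right of \eqref{main} cannot be improved.
\end{remark}

\step{Organization of the paper.} We work with the potential of $\varrho u$, an idea due to Pierre \cite{Pi} and developed for nonlocal equations by Bonforte and V\'azquez \cite{BV}. Section \ref{sec.wp} contains this formulation and a comparison principle for it. Theorem \ref{th.1} is proved in Section \ref{sec.gen}. Theorem \ref{th.2} is proved in Section \ref{sec.out} by the rescaling method \cite{V03}, completed by a blow-up argument for the continuity of $F$. Section \ref{sec.in} deals with the inner region. Matching in related problems is usually done with barriers, as in \cite{CQW}. Here the outer profile is not explicit, and we derive instead a transport equation which carries the outer information inwards. Section \ref{sec.final} contains the proof of Corollary \ref{cor.2} and some open questions.

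\section{Well-posedness. Potentials and comparison}\label{sec.wp}

In order to include $\varrho_\infty$, we allow here $0<\varrho\le C(1+|x|^{-2s})$. We write
$$
L^p_\varrho=L^p(\varrho\,dx), \qquad \cX=\bigcap_{1\le p<\infty}L^p_\varrho, \qquad (f,h)=\int\varrho fh, \qquad Gf=g*(\varrho f).
$$
The operator $G$ is continuous from $L^1_\varrho$ to $L^1_{\rm loc}$. Since $N>2s$, the function $|x|^{-2s}$ is in $L^q_{\rm loc}$ for some $q>2N/(N+2s)$, and H\"older's inequality gives $\varrho f\in L^{2N/(N+2s)}$ for $f\in\cX$. By Sobolev's inequality, $Gf\in\dot H^s$ and $\langle Gf,\varphi\rangle_{\dot H^s}=(f,\varphi)$ for $\varphi\in\dot H^s$. In particular, $(f,Gh)$ is a finite, symmetric and nonnegative form on $\cX$.

\begin{definition}\label{def.sol}
A measurable function $v\ge0$ is a \emph{dual subsolution} to \eqref{eq1} if $\|v(t)\|_{L^p_\varrho}$ is locally bounded in $(0,\infty)$ for all $1\le p<\infty$, and
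\begin{equation}\label{dual}
Gv(t_1)-Gv(t_2)\ge\int_{t_1}^{t_2}v^m\,dt \quad\hbox{a.e., for all } 0<t_1<t_2.
\end{equation}
It is a \emph{dual solution} if equality holds. We denote by $Gv(0+)$ the monotone limit of $Gv(t)$ as $t\to0$. A \emph{fundamental solution of mass $M$} is a dual solution with $Gv(0+)=Mg$. A \emph{solution} to \eqref{eq1}--\eqref{data} is a dual solution in $C([0,\infty);L^1_\varrho)$ with initial value $u_0$.
\end{definition}

We need the classical domination principle.

\begin{lemma}\label{lem.dom}
Let $f\in\cX$ and $c\ge0$. If $Gf\le c$ a.e. in $\{f>0\}$, then $Gf\le c$ a.e. in $\real^N$.
\end{lemma}
\begin{proof}
With $w=Gf$, we have $\|(w-c)_+\|^2_{\dot H^s}\le\langle w,(w-c)_+\rangle_{\dot H^s}=(f,(w-c)_+)\le0$.
\end{proof}

\begin{proposition}[Comparison of potentials]\label{prop.comp}
Let $v$ be a dual subsolution and $u$ a dual solution, with $Gv(0+)\le Gu(0+)$ a.e. Then $Gv(t)\le Gu(t)$ a.e. for all $t>0$.
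\end{proposition}
\begin{proof}
For $f\in\cX$ put
$$
J_f(h)=2(h,Gf)-(h,Gh), \qquad I(f)=\sup\{J_f(h):0\le h\in\cX\}.
$$
We claim that the supremum is attained at some $h_f$ with $0\le h_f\le f_+$; this is a form of the Lewy--Stampacchia inequality. The functional $J_f$ is concave and continuous on the weakly compact convex set $\{0\le h\le f_+\}\subset L^2_\varrho$, so it has a maximizer $h_f$ there. The first variation gives $G(f-h_f)\le0$ on $\{h_f<f_+\}$ and $G(f-h_f)\ge0$ on $\{h_f>0\}$. By Lemma \ref{lem.dom}, $G(f-h_f)\le0$ a.e., with equality on $\{h_f>0\}$. Hence, for all $0\le h\in\cX$,
$$
J_f(h)\le J_f(h_f)+2\big(h-h_f,G(f-h_f)\big)\le J_f(h_f),
$$
which proves the claim.

Fix $\e,\delta>0$. For $t\ge0$ let $f(t)=v(t+\e)-u(t+\delta)$, $e(t)=I(f(t))$ and $h_t=h_{f(t)}$. For $t'<t$,
$$
e(t)-e(t')\le J_{f(t)}(h_t)-J_{f(t')}(h_t)\le2\int_{t'}^t\big(h_t,\,u^m(\sigma+\delta)-v^m(\sigma+\e)\big)\,d\sigma .
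$$
Thus $e(t)-Ct$ is nonincreasing on each bounded interval, for a suitable $C$. Moreover, $h_t$ vanishes where $v(t+\e)\le u(t+\delta)$, so Lebesgue's differentiation theorem for $L^2_\varrho$-valued functions gives $e'\le0$ a.e. These two facts imply that $e$ is nonincreasing. Since $Gu(t+\delta)\le Gu(t)$, we get for all $0\le h\in\cX$
$$
2\big(h,Gv(t+\e)-Gu(t)\big)-(h,Gh)\le e(0)\le2\big(v(\e),[Gv(\e)-Gu(\delta)]_+\big).
$$
The right-hand side tends to zero as $\delta\to0$, by dominated convergence. Replacing $h$ by $\lambda h$ and letting $\lambda\to0$, we find $Gv(t+\e)\le Gu(t)$. Equivalently, $Gv(t)\le Gu(t-\e)$ for $t>\e$, and we let $\e\to0$.
\end{proof}

The next result is standard when $1/\varrho$ is locally bounded, see \cite[Proposition 2.3]{GMP} and the references given there for $s=1$. The energy solutions of those works satisfy \eqref{dual} with equality, by integration in time, and so they coincide with ours. We recall the construction, which needs no lower bound on $\varrho$.

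\begin{theorem}\label{th.wp}
If $\varrho$ is bounded, then \eqref{eq1}--\eqref{data} has a unique solution. It is bounded for $t\ge t_0>0$, it satisfies $\|u(t)\|_{L^1_\varrho}\le M$, and $t^ku$ is nondecreasing in $t$.
\end{theorem}
\begin{proof}
Uniqueness follows from Proposition \ref{prop.comp}. Given $h>0$ and $0\le f\in L^1_\varrho\cap L^\infty$, let $w\ge0$ minimize
$$
\frac h2\|w\|_{\dot H^s}^2+\frac m{m+1}\int\varrho|w|^{(m+1)/m}-(f,w),
$$
and put $f_h=w^{1/m}$. Testing the Euler--Lagrange equations with truncations of $w$ and of differences of two minimizers shows that $f\mapsto f_h$ is an order preserving contraction in $L^1_\varrho$, which does not increase the norms of $L^1_\varrho$, $L^{m+1}_\varrho$ and $L^\infty$. Also $hf_h^m=G(f-f_h)$. Hence, as $h\to0$, $f_h\to f$ weakly in $L^{m+1}_\varrho$, and then strongly in $L^{m+1}_\varrho$ and in $L^1_\varrho$ by the bounds on the norms.

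The Crandall--Liggett theorem \cite{CL} now gives an order preserving contraction semigroup on the positive cone of $L^1_\varrho$. Its generator is homogeneous of degree $m$, so $t^ku$ is nondecreasing \cite{BC}. For bounded data, the implicit scheme passes to the limit and gives equality in \eqref{dual}. Consequently
\begin{equation}\label{BVineq}
\frac tk\,u^m(t)\le\int_t^\infty u^m\,dt'\le Gu(t).
\end{equation}
Since $Gu(t)\le C(\|\varrho\|_\infty\|u(t)\|_\infty+M)$, this bounds $\|u(t)\|_\infty$ for $t\ge t_0$ in terms of $t_0$, $M$ and $\|\varrho\|_\infty$. General data follow by monotone approximation.
\end{proof}

For the solution $u$ we use from now on the notation
$$
U=Gu, \qquad Z=(k+1)(mt)^kU=(k+1)G(P^k), \qquad Y=Z^{1/(k+1)}.
$$
These functions are continuous for $t>0$. Inequality \eqref{BVineq}, which is the basic pointwise estimate of \cite{BV}, says that $P\le Y$. As $P$ is nondecreasing in time, $U(x,\cdot)$ is a concave function of $t^{-k}$. More precisely, inserting $u^m=(mt)^{-k-1}P^{k+1}$ in \eqref{dual} gives
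\begin{equation}\label{sand}
P(x,\theta t)^{k+1}\le\frac{Z(x,\theta t)-\theta^kZ(x,t)}{1-\theta^k}\le P(x,t)^{k+1}, \qquad 0<\theta<1.
\end{equation}
For fixed $t$, the exceptional set in the second inequality can be taken independent of $\theta$, by continuity of $Z$.

\section{General densities. The pointwise estimate}\label{sec.gen}

We split the potential into a radial part and a remainder. For $x\ne0$, let
$$
K(x,y)=g(x-y)-g(y)\mathbf 1_{\{|y|>|x|\}}, \qquad \cK f(x)=\int K(x,y)\varrho(y)f(y)\,dy,
$$
so that
\begin{equation}\label{split}
Gf(x)=\int_{|y|>|x|}g\varrho f\,dy+\cK f(x).
\end{equation}
The kernel $K$ is homogeneous of degree $-d$. It is $O(|x||y|^{-d-1})$ for $|y|\ge2|x|$ and $O(|x|^{-d})$ for $|y|\le|x|/2$. Therefore, for every $q\ge0$,
\begin{equation}\label{kernel}
\int|K(x,y)|\Big(1+\Big|\log\frac{|y|}{|x|}\Big|\Big)^q\frac{dy}{|y|^{2s}}\le C_q,
\qquad \int|K(x,y)|\frac{dx}{|x|^N}\le Cg(y).
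\end{equation}

A formal calculation explains Theorem \ref{th.1}. If we neglect $\cK$, the difference between $P$ and $Y$, and the region $\{|y|>R\}$, we are left with $P(x)^{k+1}=(k+1)\int_{|x|<|y|<R}g\varrho P^k$. This equation is solved by $P=L$.

\begin{proof}[Proof of Theorem \ref{th.1}]
The function $u(x,bt)$ solves \eqref{eq1} with density $\varrho/b$. This change divides $t$, $P$, $\Lambda$ and $M$ by $b$ and preserves $R$, so we may assume $b=1$. Then
\begin{equation}\label{norm}
\int\varrho P(\cdot,t)^k\le R^d, \qquad |L(x)-L(y)|\le C_1\Big|\log\frac{|y|}{|x|}\Big|.
\end{equation}
All constants in this proof depend only on $N,s,m$. In Steps 1 and 2 the time is $t$.

\step{Step 1. A bound far from the origin.} Let $r=\frac12\min\{|x|,R\}$. On $B(x,r)$ we have $\varrho\le r^{-2s}$. Splitting the integral which defines $Z(x)$ into this ball and its complement gives
$$
P(x)^{k+1}\le Z(x)\le C\|P\|^k_{L^\infty(B(x,r))}+C(R/r)^d .
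$$
Put $W(x)=(R/\min\{|x|,R\})^{d/(k+1)}\ge1$ and $S=\|P/W\|_\infty<\infty$. We obtain $Z\le C(S^k+1)W^{k+1}$, hence $S^{k+1}\le C(S^k+1)$ and $S\le C$. Thus $Z\le C$ in $\{|x|\ge R/2\}$. For $|x|<R/2$, the contribution of $\{|y|>R\}$ to $Z(x)$ is bounded by \eqref{norm}. Altogether,
\begin{equation}\label{intineq}
Z\le C_2+(k+1)G\big(P^k\mathbf 1_{B(0,R)}\big) \quad\hbox{in } \real^N.
\end{equation}

\step{Step 2. The upper bound.} Let $\chi$ solve $\chi'=1+\alpha/\chi$, $\chi(0)=\beta$, where $\alpha>0$ and $\beta\ge\max\{\alpha,1\}$. Then $1\le\chi'\le2$ and $\chi(z)\le\beta+z+\alpha\log(1+z)$. Put $\overline P=\chi(L)$. By \eqref{norm}, $\overline P(y)\le\overline P(x)(1+2C_1|\log(|y|/|x|)|)$. Hence \eqref{kernel} gives
$$
\big|\cK\big(\overline P^k\mathbf 1_{B(0,R)}\big)\big|\le C_3\overline P^k,
$$
with $C_3$ independent of $\alpha$ and $\beta$. Moreover, $\chi^k\le\chi^k\chi'-\frac\alpha2\chi^{k-1}\chi'$, so that
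$$
\int_{|x|<|y|<R}g\varrho\overline P^k=\int_0^{L(x)}\chi^k\le\frac{\overline P(x)^{k+1}-\beta^{k+1}}{k+1}-\frac\alpha{2k}\big(\overline P(x)^k-\beta^k\big).
$$
Choose $\alpha=2kC_3$, and then $\beta$ so large that $\beta^{k+1}-(k+1)C_3\beta^k\ge C_2$. By \eqref{split},
$$
C_2+(k+1)G\big(\overline P^k\mathbf 1_{B(0,R)}\big)\le\overline P^{k+1}.
$$
Let $\lambda=\max\{1,\|P/\overline P\|_\infty\}$. From \eqref{intineq} we get $P^{k+1}\le Z\le\lambda^k\overline P^{k+1}$, which forces $\lambda=1$. We have proved
\begin{equation}\label{upper}
P\le Y\le L+C\log(2+L).
\end{equation}

\step{Step 3. A subsolution in separate variables.} Let $r_0\le r_1<R_1\le R$ and put
$$
E=\{r_1<|y|<R_1\}, \qquad \Psi=G\mathbf 1_E, \qquad f=\Psi^k\mathbf 1_E .
$$
By Lemma \ref{lem.dom}, $G\mathbf 1_{E\cap\{\Psi\le\lambda\}}\le\lambda$ for all $\lambda>0$. Hence $G\mathbf 1_{E\cap\{\Psi>\lambda\}}\ge(\Psi-\lambda)_+$. Integrating against $k\lambda^{k-1}d\lambda$ gives
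\begin{equation}\label{iter}
(k+1)Gf\ge\Psi^{k+1},
\end{equation}
an inequality known from sublinear elliptic theory \cite{BK,GV}. It shows that $v(x,t')=(m(t'+T))^{-k}f(x)$ is a dual subsolution for every $T>0$.

By \eqref{split} and \eqref{kernel},
\begin{equation}\label{Psi}
\big|\Psi(x)-\Lambda(\max\{|x|,r_1\},R_1)\big|\le C .
\end{equation}
In particular $f(y)\le C(1+\log(R_1/|y|))^k$ on $E$, and $\int\varrho f\le CR_1^d$. Thus $Gf(x)\le C(R_1/|x|)^d$ for $|x|\ge2R_1$. For $|x|\le2R_1$, \eqref{split} and \eqref{kernel} give $Gf(x)\le C\big(1+\log_+(R_1/\max\{|x|,r_1\})\big)^{k+1}$. In both cases
$$
Gf(x)\le CR_1^d(r_1+|x|)^{-d}, \qquad\hbox{while}\qquad Gu_0(x)\ge\tfrac12c_0M(r_1+|x|)^{-d}.
$$
We choose $T$ by $M(mT)^k=C_4R_1^d$, with $C_4$ so large that $Gv(0)\le Gu_0$. Proposition \ref{prop.comp}, \eqref{iter} and continuity yield
\begin{equation}\label{lowZ}
Z(x,t')\ge(1+T/t')^{-k}\Psi(x)^{k+1} \quad\hbox{for all } x\in\real^N,\ t'>0 .
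\end{equation}

\step{Step 4. The lower bound.} Fix $x\ne0$ outside the exceptional set of the second inequality in \eqref{sand}, and write $L=L(x)$. We may assume $L\ge2$. Take
$$
r_1=\max\{|x|,r_0\}, \qquad R_1=RL^{-(2k+1)/d}, \qquad \theta^k=L^{-(k+1)}.
$$
By \eqref{norm}, $\Lambda(r_1,R_1)\ge L-\Lambda(0,r_0)-C\log L$. If $r_1\ge R_1$ the left-hand side is zero and there is nothing to prove. Otherwise Step 3 applies. By \eqref{bR} we have $(T/t)^k=C_4L^{-(2k+1)}$, so $T/(\theta t)\le C/L$. By \eqref{upper}, $\theta^kZ(x,t)\le C$. Hence \eqref{sand} and \eqref{lowZ} give
$$
P(x,t)^{k+1}+C\ge Z(x,\theta t)\ge(1+C/L)^{-k}\Psi(x)^{k+1}.
$$
Since $\Psi(x)\le L+C$, it follows from \eqref{Psi} that $P(x,t)\ge\Psi(x)-C\ge\Lambda(r_1,R_1)-C$. This is the lower bound in \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.1}]
As $b(R)$ is positive and nondecreasing, the hypothesis implies $\Lambda(0,R)\to\infty$. It also implies $b\log(2+\Lambda(0,R)/b)=o(\Lambda(0,R))$, so the asymptotic formulas follow from \eqref{main}. A change of $M$ changes $R(t)$ by a bounded factor, and hence changes $\Lambda(0,R(t))$ by $O(b(R(t)))$.
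\end{proof}

\section{Critical densities. Asymptotic behavior in the outer region}\label{sec.out}

\begin{proof}[Proof of Theorem \ref{th.2}]
We divide the argument into five steps.

\step{Step 1. Rescaling and uniform estimates.} In \eqref{bR} we may take $b=C_0$, and then $R$ is a fixed multiple of $\cR=\cR(t)$. By \eqref{upper}, $Y\le C(1+\log_+(\cR/|x|))$. For $|x|\ge4\cR$ we split the integral defining $Z(x)$ along $B(x,r)$ with $r=(\cR|x|)^{1/2}$, and find $Z\le C(r/|x|)^{2s}+C(\cR/r)^d$. Hence there is $\kappa>0$ such that, for all $t>0$,
\begin{equation}\label{Omega}
P\le Y\le C\,\Omega\big(|x|/\cR(t)\big), \qquad
\Omega(z)=\begin{cases}1+\log(1/z), & z\le1,\\ z^{-\kappa}, & z\ge1.\end{cases}
\end{equation}
The function $u_\lambda(x,t)=\lambda^du(\lambda x,\lambda^{d/k}t)$ solves \eqref{eq1} with density $\varrho_\lambda$ and initial mass $M$. Its pressure $P_\lambda(x,t)=P(\lambda x,\lambda^{d/k}t)$ and the corresponding $Y_\lambda$ satisfy \eqref{Omega} with the same constants. We put $U_\lambda=g*(\varrho_\lambda u_\lambda)$.

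\step{Step 2. Passage to the limit.} The functions $\varrho_\lambda u_\lambda(t)$ are bounded in $L^1$, and locally bounded in $(\real^N\setminus\{0\})\times(0,\infty)$. Also $\partial_tU_\lambda=-u_\lambda^m$. So the $U_\lambda$ are locally equicontinuous in this set, and every sequence $\lambda\to\infty$ has a subsequence along which $U_\lambda\to U_*$ locally uniformly and $\varrho_\lambda\to\varrho_\infty$ a.e.

The limit is concave in $t^{-k}$. We define $u_*$ by $u_*^m=-\partial_tU_*$, using the left derivative. Then $t^ku_*$ is nondecreasing and left continuous. Derivatives of convergent concave functions converge wherever the limit is differentiable, so $u_\lambda\to u_*$ a.e. By \eqref{Omega} and dominated convergence, $\varrho_\lambda u_\lambda(t)\to\varrho_\infty u_*(t)$ in $L^1_{\rm loc}(\real^N)$ for a.e. $t$. Since the masses are at most $M$ and $g$ vanishes at infinity,
$$
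\int\varrho_\infty u_*(t)\le M, \qquad U_*(t)=g*(\varrho_\infty u_*(t))
$$
for a.e. $t$, and then for all $t$ by monotone convergence. Together with \eqref{Omega}, this shows that $u_*$ is a dual solution for the density $\varrho_\infty$.

\step{Step 3. Identification of the limit.} Since $\varrho_\lambda u_\lambda(0)=\lambda^N(\varrho u_0)(\lambda\,\cdot)$, we have $U_\lambda(0)\to Mg$ in $L^1_{\rm loc}$. In particular $U_*\le Mg$. Let $\Sigma_r=\{r<|x|<2r\}$ with $r\ge\cR(t)$. For $\lambda\ge1/r$, \eqref{H1} gives $\varrho_\lambda\ge r^{-2s}/C$ on $\Sigma_r$. Hence, by \eqref{Omega},
$$
\int_{\Sigma_r}\big(U_\lambda(0)-U_\lambda(t)\big)=\int_0^t\!\int_{\Sigma_r}u_\lambda^m\le CMr^{2s}\int_0^t\Big(\frac{\cR(t')}r\Big)^\kappa\frac{dt'}{t'} .
$$
In the limit,
$$
0\le r^{-2s}\int_{\Sigma_r}\big(Mg-U_*(t)\big)\le CM(\cR(t)/r)^\kappa .
$$
Letting $t\to0$ shows that $u_*$ is a fundamental solution of mass $M$. Letting $r\to\infty$ shows that $\int\varrho_\infty u_*(t)=M$, because $r^{-2s}\int_{\Sigma_r}g(x-y)\,dx$ converges boundedly to $\int_{\Sigma_1}g$.

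By Proposition \ref{prop.comp} the fundamental solution is unique. Thus the whole family $U_\lambda$ converges, and $u_*$ is invariant under the rescaling. Its pressure is therefore of the form $F(x/\cR(t))$. The further scaling $u_*\mapsto\mu u_*(x,\mu^{m-1}t)$ shows that $F$ does not depend on $M$. The monotonicity, decay and normalization of $F$ follow from those of $u_*$.

\step{Step 4. Continuity of the profile.} If $s=1$, then $U_*(\cdot,1)$ is $C^1$ away from the origin, as its Laplacian is locally bounded there. Since $U_*(x,t)=t^{-k}U_*(xt^{-k/d},1)$, the function $u_*^m=-\partial_tU_*$ is continuous for $x\ne0$.

Let now $s<1$, $x_0\ne0$ and $t_0>0$. Let $\alpha\le\beta$ be the left and right limits of $u_*(x_0,\cdot)$ at $t_0$. By the continuity and concavity of $U_*$, all limit values of $u_*(x,t)$ as $(x,t)\to(x_0,t_0)$ lie in $[\alpha,\beta]$. So it suffices to prove $\alpha=\beta$. Put
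$$
v_r(y,\sigma)=u_*(x_0+ry,t_0+r^{2s}\sigma), \qquad w_r^j=\int_j^{j+1}v_r^m\,d\sigma, \quad j=-3,\dots,2.
$$
In the sense of distributions,
\begin{equation}\label{blow}
(-\Delta)^s\int_{\sigma_1}^{\sigma_2}v_r^m\,d\sigma=\varrho_\infty(x_0+ry)\big(v_r(\sigma_1)-v_r(\sigma_2)\big).
\end{equation}
For $t$ near $t_0$, $u_*^m$ is at most a constant plus a fixed integrable function supported in $B(0,|x_0|/2)$. After the blow-up, the latter has norm $O(r^{2s})$ in $L^1((1+|y|)^{-N-2s}dy)$. We use the interior estimate which bounds a local H\"older norm of a function by this weighted norm and by the local sup norms of the function and of its fractional Laplacian \cite[Section 2]{RS}. Along a sequence $r\to0$, it gives $w_r^j\to w^j$ locally uniformly and in the weighted $L^1$ space. The limits are continuous and satisfy
$$
\alpha^m\le w^j\le\beta^m, \qquad w^j(0)=\alpha^m \ \hbox{ for } j<0, \qquad w^j(0)=\beta^m \ \hbox{ for } j\ge0.
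$$
The monotonicity of $t^ku_*$ gives $w_r^{j-1}-o(1)\le v_r^m(j)\le w_r^j+o(1)$ locally uniformly. Hence, by \eqref{blow},
$$
|(-\Delta)^sw^j|\le C\big((w^{j+1})^{1/m}-(w^{j-1})^{1/m}\big), \qquad -2\le j\le1 .
$$
For $j=-2$ and $j=1$ the right-hand side vanishes at $y=0$. Let $z$ be either $w^{-2}-\alpha^m$ or $\beta^m-w^1$, so that $z\ge0$ and $z(0)=0$. The Poisson kernel of $B(0,\eta)$ at its center is $c\,\eta^{2s}(|y|^2-\eta^2)^{-s}|y|^{-N}$, and the Green function has integral $C\eta^{2s}$ \cite{La}. The representation formula in this ball gives
$$
0=z(0)\ge c\,\eta^{2s}\int_{|y|>\eta}\frac{z(y)}{|y|^{N+2s}}\,dy-o(\eta^{2s}) \quad\hbox{as } \eta\to0 .
$$
Therefore $z\equiv0$. Since $\alpha-o(1)\le v_r\le\beta+o(1)$ locally uniformly, it follows that $v_r\to\alpha$ in $L^1_{\rm loc}(\real^N\times[-2,-1])$ and $v_r\to\beta$ in $L^1_{\rm loc}(\real^N\times[1,2])$.

Finally, take $\sigma_2=\sigma_1+3$ in \eqref{blow}, test with $0\le\varphi\in C_c^\infty$ and integrate over $\sigma_1\in(-2,-1)$. As $r\to0$ we obtain
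$$
(\beta-\alpha)\int\varphi\le C\int|(-\Delta)^s\varphi|,
$$
with $C$ independent of $\varphi$. Replacing $\varphi$ by $\varphi(\cdot/n)$ and letting $n\to\infty$ gives $\alpha=\beta$.

\step{Step 5. Uniform convergence.} By \eqref{sand}, $P_\lambda(x,1)^{k+1}$ lies between the difference quotients built from $U_\lambda$ on $(\theta,1)$ and on $(1,1/\theta)$. On compact subsets of $\real^N\setminus\{0\}$, these converge uniformly to the quotients built from $U_*$. By Step 4, the latter are uniformly close to $F(x/\cR(1))^{k+1}$ when $\theta$ is close to $1$. Hence $P_\lambda(\cdot,1)\to F(\cdot/\cR(1))$ locally uniformly, and by \eqref{Omega} uniformly outside any neighborhood of the origin. We conclude by taking $\lambda=t^{k/d}$.
\end{proof}

\section{Critical densities. Asymptotic behavior in the inner region}\label{sec.in}

We assume \eqref{H1} and \eqref{H3}, which imply \eqref{H2}. We use the variables
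$$
\tau=\log\cR(t), \qquad \xi=\log|x|, \qquad \omega=x/|x|, \qquad \ell=\tau-\xi,
$$
in which the equation $\partial_tU=-u^m$ reads
\begin{equation}\label{eqZ}
P^{k+1}=Z-\frac1d\,\partial_\tau Z .
\end{equation}
We also set $a_\xi(\omega)=|x|^{2s}\varrho(x)$ and
$$
\langle f\rangle=\frac{\int_\sph af}{\int_\sph a}, \qquad
\phi(\omega)=\int K(\omega,y)\varrho_\infty(y)\,dy, \qquad
\Lambda_0(\xi)=-A\xi+\int_{|y|>e^\xi}g\,(\varrho-\varrho_\infty).
$$
Then $\Lambda_0'=-c_0\int_\sph a_\xi$. By \eqref{split}, the limit defining $\Phi$ exists, and
\begin{equation}\label{Phi}
\Phi(x)=\Lambda_0(\xi)+\cK1(x), \qquad \Phi(x)=-A\xi+\phi(\omega)+o(1) \ \hbox{ as } |x|\to\infty.
\end{equation}
The second formula holds because $\cK1(x)=\int K(\omega,y)\varrho_{|x|}(y)\,dy$, where $\varrho_{|x|}\to\varrho_\infty$ locally in measure and $\varrho_{|x|}(y)\le C_0|y|^{-2s}$. Moreover,
\begin{equation}\label{eps}
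\e(\xi):=\int_\sph\big(|a_\xi-a|+|\cK1(e^\xi\omega)-\phi(\omega)|\big)\,d\omega \quad\hbox{belongs to } L^1(0,\infty).
\end{equation}
Indeed, $\cK1(x)-\phi(\omega)=\int K(x,y)(\varrho-\varrho_\infty)\,dy$. The integral $\int_{|x|>1}|K(x,y)||x|^{-N}dx$ is at most $Cg(y)$ by \eqref{kernel}, and it is bounded for $|y|\le1$. So \eqref{eps} follows from \eqref{H3}.

Our main unknown is the radial function $Q(\xi,\tau)$ defined by
\begin{equation}\label{Q}
Q^{k+1}=(k+1)\int_{|y|>e^\xi}g\varrho P^k\,dy, \qquad\hbox{so that}\qquad -\partial_\xi Q=c_0\int_\sph a_\xi\Big(\frac PQ\Big)^kd\omega .
\end{equation}
Let us first guess its behavior. To leading order $P\approx Y\approx Q\approx A\ell$. Then \eqref{split} suggests $Y-Q\approx\phi$, and \eqref{eqZ} suggests $P-Y\approx-A/d$. Inserting this in \eqref{Q}, we expect $-\partial_\xi Q\approx A+k(\langle\phi\rangle-A/d)/\ell$, which produces a term $\log\ell$. The next lemma identifies its coefficient.

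\begin{lemma}\label{lem.B}
The constant in \eqref{B} is $B=k(\langle\phi\rangle-A/d)$.
\end{lemma}
\begin{proof}
We have $\phi=\cT a$, where $\cT f(\omega)=\int K(\omega,y)f(y/|y|)|y|^{-2s}dy$. By \eqref{kernel}, $\cT$ has an integrable rotation invariant kernel on the sphere, so it is bounded on $L^2(\sph)$. Let $H_j$ be a spherical harmonic of degree $j$ and $0<\delta<d$. The formula for the Fourier transform of homogeneous functions \cite[Chapter IV]{SW}, applied twice, gives
$$
g*\big(|y|^{-2s-\delta}H_j\big)=\mu_j(\delta)|x|^{-\delta}H_j, \qquad
\mu_j(\delta)=\frac{\Gamma(\frac{j+\delta}2)\Gamma(\frac{j+d-\delta}2)}{4^s\,\Gamma(s+\frac{j+\delta}2)\Gamma(\frac{j+N-\delta}2)} .
$$
On $\sph$, the left-hand side equals $c_0\delta^{-1}\int_\sph H_j+\cT H_j+o(1)$ as $\delta\to0$. Thus $\cT H_j=\mu_jH_j$ for $j\ge1$, and
$$
\cT1=\big(\delta\mu_0(\delta)\big)'\big|_{\delta=0}=\frac{c_0|\sph|}2\Big(\psi(1)-\psi(s)+\psi\big(s+\tfrac d2\big)-\psi\big(\tfrac d2\big)\Big).
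$$
It remains to expand $\int_\sph a\,\cT a$ and to use $\psi(\frac d2)+\frac2d=\psi(1+\frac d2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.3}]
In Steps 1--4 we work in the region $\xi\ge0$, $\ell\ge\ell_0$, with $\ell_0$ large. The symbols $O(\cdot)$ are uniform there, with constants which may depend on $\varrho$ and $u_0$.

\step{Step 1. Relations between $P$, $Y$ and $Q$.} We apply Theorem \ref{th.1} and \eqref{upper} with $b=C_0$. Since $L(x)=A\ell+O(1)$ and $|L(x)-L(y)|\le C|\log(|y|/|x|)|$, we get
\begin{equation}\label{first}
Y(x,\tau)=A\ell+O(\log\ell), \qquad |P(y,\tau)-A\ell|\le C\Big(\log\ell+\Big|\log\frac{|y|}{|x|}\Big|\Big) \ \hbox{ for } y\in\real^N .
\end{equation}
Using $|(1+z)^k-1|\le C(|z|+|z|^{k+1})$ for $z\ge-1$, and then \eqref{kernel}, we deduce
$$
\cK(P^k)(x)=(A\ell)^k\Big(\cK1(x)+O\Big(\frac{\log\ell}\ell\Big)\Big).
$$
By \eqref{split}, $Y^{k+1}-Q^{k+1}=(k+1)\cK(P^k)$. This gives first $Y-Q=O(1)$, and then
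\begin{equation}\label{YQ}
Y=Q+\cK1+O\Big(\frac{\log\ell}\ell\Big).
\end{equation}
Next, \eqref{eqZ} means that $(P/Y)^{k+1}=1-(k+1)\partial_\tau Y/(dY)$. As $P-Y=O(\log\ell)$, Taylor's formula gives, almost everywhere,
\begin{equation}\label{PY}
\partial_\tau Y=O(\log\ell), \qquad P=Y-\frac1d\,\partial_\tau Y+O\Big(\frac{\log^2\ell}\ell\Big).
\end{equation}

\step{Step 2. A transport equation.} We have $(P/Q)^k=1+k(P-Q)/(A\ell)+O(\ell^{-2}\log^2\ell)$. We insert this in \eqref{Q} and use \eqref{eps}, \eqref{YQ} and \eqref{PY}. The result is
$$
-\partial_\xi Q=-\Lambda_0'+\frac k\ell\Big(\langle\phi\rangle-\frac1d\,\partial_\tau\langle Y\rangle\Big)+O(\mathcal E),
\qquad \mathcal E(\xi,\ell)=\frac{\log^2\ell}{\ell^2}+\e(\xi)\frac{\log\ell}\ell .
$$
Define
$$
X=Q-A\tau-\Lambda_0(\xi)-B\log\ell, \qquad \widetilde X=\langle Y-\cK1\rangle-A\tau-\Lambda_0(\xi)-B\log\ell .
$$
Then $\partial_\tau\langle Y\rangle=\partial_\tau\widetilde X+A+B/\ell$. By Lemma \ref{lem.B} the constant multiples of $1/\ell$ cancel, and we are left with
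\begin{equation}\label{transport}
\partial_\xi X=\frac k{d\,\ell}\,\partial_\tau\widetilde X+O(\mathcal E), \qquad
\widetilde X-X=O\Big(\frac{\log\ell}\ell\Big), \qquad \partial_\tau\widetilde X=O(\log\ell).
\end{equation}

\step{Step 3. Integration along characteristics.} The pointwise bound on $\ell^{-1}\partial_\tau\widetilde X$ is not integrable, so we average in time along the approximate characteristics of \eqref{transport}. Let $\eta\in C_c^\infty(\real)$, $\eta\ge0$, $\int\eta=1$. Given $\tau_0$, write $p=\tau_0-\xi$ and set, for large $p$,
$$
\overline X(\xi)=\int\eta\Big(\tau-\tau_0-\frac kd\log p\Big)X(\xi,\tau)\,d\tau .
$$
On the support of the integrand $\ell=p+O(\log p)$. So we may replace $1/\ell$ by $1/p$ in the first equation of \eqref{transport}, at the cost of $O(p^{-2}\log^2p)$. The function $\overline X$ is locally Lipschitz. Differentiating it and integrating by parts in $\tau$, we get
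$$
\overline X'(\xi)=\frac k{d\,p}\int\eta'\Big(\tau-\tau_0-\frac kd\log p\Big)(X-\widetilde X)\,d\tau+O\big(\mathcal E(\xi,p)\big)=O\big(\mathcal E(\xi,p)\big),
$$
with constants depending on $\eta$. Put
$$
X_\eta(\xi,\ell)=\int\eta(h)X(\xi,\xi+\ell+h)\,dh, \qquad l(p)=p+\frac kd\log p,
$$
so that $\overline X(\xi)=X_\eta(\xi,l(p))$. We integrate from $\xi$ to $\tau_0-n$ and use \eqref{eps}. For large $n$, all $p\ge n$ and all $\xi\ge0$, this gives
\begin{equation}\label{match}
\big|X_\eta(\xi,l(p))-X_\eta(\xi+p-n,l(n))\big|\le C_\eta\frac{\log^2n}n .
\end{equation}

\step{Step 4. Matching with the outer profile.} By Theorem \ref{th.2}, \eqref{Omega} and dominated convergence,
$$
\lim_{\xi\to\infty}X(\xi,\xi+\ell)=\Big((k+1)\int_{|z|>e^{-\ell}}g\varrho_\infty F^k\Big)^{1/(k+1)}-A\ell-B\log\ell,
$$
boundedly for $\ell$ in compact sets. Thus, as $p\to\infty$, the second term in \eqref{match} converges uniformly in $\xi\ge0$ to a number $D_{\eta,n}$ determined by $N,s,m,a,\eta,n$. Letting then $n\to\infty$, we see that $D_\eta=\lim_nD_{\eta,n}$ exists and that
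$$
X_\eta(\xi,\ell)\to D_\eta \quad\hbox{as } \ell\to\infty, \hbox{ uniformly in } \xi\ge0 .
$$
The limit does not depend on $\eta$, since $X_{\eta_1*\eta_2}$ is an average of translates of $X_{\eta_1}$ and also of $X_{\eta_2}$. We call it $D_0$.

Now $Q$ is nondecreasing in $\tau$, and hence so is $X+(A+B)\tau$. Taking $\eta$ supported in $(0,\delta)$ and in $(-\delta,0)$, with $\delta$ arbitrarily small, we conclude that $X\to D_0$ as $\ell\to\infty$, uniformly in $\xi\ge0$. By \eqref{YQ} and \eqref{Phi},
\begin{equation}\label{Yexp}
Y(x,\tau)=A\tau+B\log\big(\tau-\log(1+|x|)\big)+\Phi(x)+D_0+o(1)
\end{equation}
as $\tau-\log(1+|x|)\to\infty$, uniformly for $|x|\ge1$.

\step{Step 5. Behavior near the origin.} For $|x|\le1$ let $K_1(x,y)=g(x-y)-g(y)\mathbf 1_{\{|y|>1\}}$. Then
$$
Y^{k+1}-Q(0,\tau)^{k+1}=(k+1)\int K_1\varrho P^k\,dy, \qquad \int K_1\varrho\,dy=\Phi(x)-\Lambda_0(0).
$$
Since $\varrho$ is bounded, $\int|K_1|\varrho\,(1+\log_+|y|)^{k+1}dy\le C$. Theorem \ref{th.1} gives $|P(y,\tau)-A\tau|\le C(\log\tau+\log_+|y|)$. The argument leading to \eqref{YQ} therefore yields $Y=Q(0,\tau)+\Phi(x)-\Lambda_0(0)+O(\tau^{-1}\log\tau)$. So \eqref{Yexp} holds for $|x|\le1$ as well.

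\step{Step 6. Return to the pressure.} Fix $h>0$. With $\theta^k=e^{-hd}$, \eqref{sand} becomes
$$
P(x,\tau)\le\Big(Z(x,\tau)-\frac{Z(x,\tau+h)-Z(x,\tau)}{e^{hd}-1}\Big)^{1/(k+1)}\le P(x,\tau+h).
$$
By \eqref{Yexp}, $Y\to\infty$ and $Y(x,\tau+h)=Y(x,\tau)+Ah+o(1)$. Hence the middle term equals $Y(x,\tau)-Ah/(e^{hd}-1)+o(1)$. Using this at the times $\tau$ and $\tau-h$, we find
$$
-Ah-o(1)\le P-Y+\frac{Ah}{e^{hd}-1}\le o(1).
$$
As $h$ is arbitrary, $P=Y-A/d+o(1)$. This proves \eqref{inner} with $D=D_0-A/d$.
\end{proof}

\section{Further results and open questions}\label{sec.final}

\subsection{The singularity of the profile. The explicit case}

Put $x=z\cR(t)$ in \eqref{inner} and let $t\to\infty$. By Theorem \ref{th.2} and \eqref{Phi},
\begin{equation}\label{Fexp}
F(z)=A\log\frac1{|z|}+B\log\log\frac1{|z|}+\phi(z/|z|)+D+o(1) \quad\hbox{as } z\to0 .
\end{equation}
This describes the singularity of the fundamental solution and characterizes $D$.

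\begin{proof}[Proof of Corollary \ref{cor.2}]
Here $d=N-2$, $A=1/d$, $B=0$, the function $\phi$ is constant, and $\Phi_0=\Phi-\phi$ by \eqref{Phi}. Let
$$
F_0(z)=\frac1d\log_+\frac{r_*}{|z|}, \qquad r_*^d=c_* .
$$
Then $\int|z|^{-2}F_0^k=|\sph|\,r_*^d\,d^{-2k-1}\Gamma(k+1)=1$. The function $v=(mt)^{-k}F_0(x/\cR(t))^k$ is the logarithmic solution to $|x|^{-2}\partial_tv=\Delta v^m$ used in \cite{NR,IS}. It solves the equation in distributions across the origin, since $|x|^{N-1}|\nabla v^m|\to0$ there. As it has compact support, convolution with $g$ shows that it is a dual solution. Its mass $M$ concentrates at the origin as $t\to0$, so it is the fundamental solution, and $F=F_0$.

By \eqref{Fexp}, $\phi+D=d^{-1}\log r_*$. Thus \eqref{inner} reads $P=d^{-1}\log(r_*\cR)+\Phi_0+o(1)$. This gives the claimed formula, with an arbitrarily small error, in $\{|x|\le\delta\cR(t)\}$ for small $\delta$ and large $t$. In $\{|x|\ge\delta\cR(t)\}$ it follows from Theorem \ref{th.2}, because $\Phi_0=-d^{-1}\log|x|+o(1)$ there.
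\end{proof}

\subsection{The borderline with separate variable behavior}

Let $\varrho\le C(1+|x|)^{-2s}$. If $\int g\varrho=\infty$, Corollary \ref{cor.1} applies and $t^ku\to\infty$ locally uniformly. If $\int g\varrho<\infty$, then $P$ is bounded by \eqref{main} and increases to a nontrivial limit $P_\infty$. By \eqref{sand} and monotone convergence, $P_\infty^{k+1}=(k+1)G(P_\infty^k)$. This is the behavior found in \cite{KRV,GMP} for $\gamma>2s$. Among all such densities, the two regimes are therefore separated exactly by the convergence of $\int g\varrho$, in agreement with the elliptic result of Brezis and Kamin \cite{BK}.

\subsection{Some open questions}

\noindent\textbf{1. The free boundary.} For $s=1$, nonconstant $a$ and compactly supported data, we have not studied the convergence of the rescaled support to that of $F$, nor the regularity of the latter.

\medskip

\noindent\textbf{2. Low dimensions.} Our method needs a positive Green function. It does not cover $N\le2s$, and in particular regular densities decaying like $|x|^{-2}$ in the plane.

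\end{document}
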